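# Properly coloured Hamilton cycles in complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cycle in an edge-coloured graph is properly coloured if its consecutive edges have distinct colours. We prove that, with three colours, deciding whether there is a properly coloured Hamilton cycle is NP-complete in complete multipartite graphs. This holds for complete tripartite graphs, and for $n$-vertex complete graphs from which the edges inside one set of at most $n^\varepsilon$ vertices have been deleted. With two colours, the problem is NP-complete in threshold graphs. These results determine its complexity for every number of colours and every class defined by one forbidden induced subgraph, apart from two known questions which we leave open.

## 1. Introduction

A basic question about an edge-coloured graph is whether it has a *properly coloured* Hamilton cycle, one in which no two consecutive edges share a colour. We write $\mathrm{PHC}_c$ for this decision problem when at most $c$ colours are used. It is NP-complete for every $c\ge 2$, and the search for tractable cases has concentrated on very dense graphs.

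For two colours, Bánkfalvi and Bánkfalvi [3] characterised the complete graphs with such a cycle, and Benkouar, Manoussakis, Paschos and Saad [4] gave a polynomial time algorithm. Complete bipartite graphs are covered by the work of Gutin [8] and of Häggkvist and Manoussakis [10] on bipartite tournaments. The theory of bipartite tournaments extends to any number of parts, as Bang-Jensen, Gutin and Yeo showed:

**Theorem 1.1** ([2]). *It can be decided in polynomial time whether a multipartite tournament has a Hamilton cycle.*

For edge-coloured graphs, two extensions have been asked for. The first keeps the graph complete and allows $c\ge3$ colours. It goes back to [4], and Gutin and Kim [9, Problem 6.4] conjecture that it is solvable in polynomial time; for Hamilton paths this follows from [6]. The second, posed by Bang-Jensen, Bellitto and Yeo [1, Problem 32], keeps two colours and allows all complete multipartite graphs.

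We do not resolve either of these two questions. We settle their common generalisation, for which no hardness result seems to have been known. Unless $\mathrm P=\mathrm{NP}$, Theorem 1.1 has no counterpart for edge-coloured complete multipartite graphs:

**Theorem 1.2.** *Let $\varepsilon>0$. Then $\mathrm{PHC}_3$ is NP-complete in each of the following classes:*

1. *complete tripartite graphs;*
2. *graphs obtained from $K_n$ by deleting all edges inside one set of at most $n^\varepsilon$ vertices;*
3. *graphs obtained from $K_n$ by deleting all edges between two disjoint sets of at most $n^\varepsilon$ vertices.*

For two colours, a variant of the construction applies to *threshold graphs*, the graphs with no induced $2K_2$, $P_4$ or $C_4$.

**Theorem 1.3.** *$\mathrm{PHC}_2$ is NP-complete in threshold graphs.*

Together, these theorems give the following classification.

**Corollary 1.4.** *Let $F$ be a graph which is not an induced subgraph of $P_3$, and let $c\ge2$. If $c\ge3$ or $F\ne K_2+K_1$, then $\mathrm{PHC}_c$ is NP-complete in the graphs with no induced copy of $F$.*

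The connected graphs with no induced $P_3$ are complete, and the graphs with no induced $K_2+K_1$ are the complete multipartite ones. So the two questions above are the only cases that remain open.

The difficulty in a reduction to dense graphs is that almost every pair of vertices must receive a colour, and each such edge may create unwanted cycles. We control these edges by giving every vertex two integer levels, chosen so that a Hamilton cycle can only use edges whose levels match. This first yields a result on digraphs, from which we derive Theorem 1.2. It shows that the spanning version of Menger's disjoint paths problem is hard in tripartite tournaments:

**Theorem 1.5.** *Given a tripartite tournament $T$ and disjoint sets $X,Y\subseteq V(T)$ of equal size $k$, it is NP-complete to decide whether $V(T)$ can be covered by $k$ disjoint directed paths from $X$ to $Y$.*

**Structure of the paper:** Section 2 fixes notation and relates edge-colourings to digraphs. Levels are introduced in Section 3, and Section 4 recasts planar satisfiability in a form suited to them. We prove Theorem 1.5 in Section 5 and Theorem 1.2 in Section 6. Section 7 contains the proofs of Theorem 1.3 and Corollary 1.4.

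## 2. Preliminaries

We write $[N]:=\{1,\dots,N\}$. All problems in this paper clearly lie in NP, so we only prove hardness.

### 2.1. Graphs and digraphs

Graphs are finite and simple. The path on $t$ vertices is $P_t$, and $+$ denotes disjoint union. An *oriented graph* arises from a graph by directing each edge. We write $uv$ for an arc with *tail* $u$ and *head* $v$. Paths and cycles in digraphs are always directed. A *multipartite tournament* is an orientation of a complete multipartite graph.

### 2.2. From digraphs to edge-colourings

Let $D$ be an oriented graph and let $f\colon V(D)\to[c]$ satisfy $f(u)\ne f(v)$ for every arc $uv$. A graph $G$ on $V(D)$ is a *host* of $(D,f)$ if it contains the underlying graph of $D$ and each of its other edges joins two vertices with the same value of $f$.

We colour the edges of a host as follows. An edge underlying an arc $uv$ receives the colour $f(u)$. Every other edge receives the common value of $f$ at its ends.

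Colouring each arc according to one of its ends is a known device; see Fujita and Magnant [7] and Lo [12] for tournaments, and Li, Li and Zhang [11] for multipartite tournaments. We use it in the following form.

**Lemma 2.1.** *A host $G$ of $(D,f)$ has a properly coloured Hamilton cycle if and only if $D$ has a Hamilton cycle.*

*Proof.* Consecutive arcs $uv$ and $vw$ of $D$ receive the distinct colours $f(u)$ and $f(v)$. So every Hamilton cycle of $D$ is properly coloured in $G$.

Conversely, let $Z$ be a properly coloured Hamilton cycle of $G$. Say that a vertex $v$ *owns* an incident edge of $Z$ if that edge has colour $f(v)$. Every edge of $Z$ has at least one owner, and every vertex owns at most one edge. Since $Z$ has as many edges as vertices, every edge has exactly one owner and every vertex owns exactly one edge.

An edge joining two vertices with the same value of $f$ would have two owners. Hence every edge of $Z$ underlies an arc of $D$ and is owned by the tail of that arc. Every vertex is thus the tail of exactly one of these arcs, so they form a Hamilton cycle of $D$. ∎

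## 3. Levelled digraphs

The following notion lets us add many arcs to a digraph without creating Hamilton cycles.

**Definition 3.1.** A *levelled digraph* is an oriented graph $D$ with two maps $\mathrm{in},\mathrm{out}\colon V(D)\to\mathbb Z$ such that
$$\mathrm{out}(u)\ge \mathrm{in}(v)\quad\text{for every arc } uv.$$
An arc is *tight* if equality holds. We call $D$ *balanced* if $\sum_v \mathrm{out}(v)=\sum_v\mathrm{in}(v)$.

The levels form a dual solution of an assignment problem, and the next lemma is the corresponding complementary slackness condition.

**Lemma 3.2.** *Every arc of a Hamilton cycle in a balanced levelled digraph is tight.*

*Proof.* The numbers $\mathrm{out}(u)-\mathrm{in}(v)$, taken over the arcs $uv$ of the cycle, are non-negative. Each vertex occurs once as a tail and once as a head, so their sum is zero. ∎

## 4. Layered graphs

In this section we introduce the problem from which we reduce.

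**Definition 4.1.** A *layered graph* $L$ is a bipartite graph whose two kinds of vertices are called *points* and *cells*. The points are partitioned into linearly ordered *rows* $V_0,\dots,V_m$, and the cells into linearly ordered rows $A_1,\dots,A_m$. A non-empty set $W$ of points is specified, whose elements are the *switches*. We require the following.

- **(L1)** Every neighbour of a cell in $A_j$ lies in $V_{j-1}$, and is then called *lower*, or in $V_j$, and is then called *upper*. Each cell has between one and three neighbours of each kind, and exactly one of at least one kind.
- **(L2)** Let $a<b$ be cells in the same row. If $p$ is a neighbour of $a$, $p'$ is a neighbour of $b$, and $p,p'$ lie in the same row, then $p\le p'$.
- **(L3)** Every switch has a neighbour.

A *setting* turns each switch *up* or *down*. A switch in $V_j$ *serves* its neighbours in $A_{j+1}$ if it is turned up, and its neighbours in $A_j$ if it is turned down. Points outside $W$ serve no cell. We call $L$ *solvable* if under some setting every cell is served.

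To show that solvability is hard, we use a theorem of de Berg and Khosravi. A formula in conjunctive normal form is *monotone* if each clause has only positive or only negative literals. A *rectilinear representation* of such a formula consists of pairwise disjoint horizontal segments:

- one on the horizontal axis for each variable;
- one above the axis for each positive clause;
- one below the axis for each negative clause.

In addition, each clause is joined to each of its variables by a vertical segment, called a *leg*, which meets no other part of the drawing.

**Theorem 4.2** ([5]). *Given a monotone formula with at most three literals in each clause, together with a rectilinear representation, it is NP-complete to decide whether the formula is satisfiable.*

**Lemma 4.3.** *It is NP-hard to decide whether a layered graph is solvable.*

*Proof.* Take a formula with $t\ge1$ non-empty clauses and a representation as in Theorem 4.2. We may assume that every variable occurs in a clause. After an order-preserving change of heights which fixes the axis, all clauses lie at odd integer heights between $-2t$ and $2t$.

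To each clause attach a vertical *stub* of length one, pointing away from the axis. The stubs are pairwise disjoint and meet no other clauses. They meet no leg of another clause either, since such a leg would cross the clause carrying the stub on its way to the axis.

We define $L$ as follows.

- The switches are the variable segments and the interior points of legs at even heights.
- The remaining points are the free ends of the stubs.
- The cells are the clause segments and the interior points of legs at odd heights.
- The edges are the stubs and the pieces of legs between consecutive integer heights.

The objects at a given integer height form a row, ordered from left to right, and the rows are numbered from the bottom. Conditions (L1) and (L3) are immediate. Condition (L2) holds because the objects in a row are disjoint and all edges are vertical.

A leg from a variable $x$ to a clause $a$ becomes a path
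$$x=p_0,\ a_1,\ p_1,\ \dots,\ a_r,\ p_r,\ a$$
in $L$, where $r\ge0$ and each cell $a_i$ has only the neighbours $p_{i-1}$ and $p_i$.

Given a satisfying assignment, turn a variable and all switches on its legs up if the variable is true, and down otherwise. Each cell $a_i$ is then served by $p_{i-1}$ or by $p_i$. Each clause is served along the leg of one of its true literals.

Conversely, suppose that a setting serves every cell. Declare a variable true if it is turned up, and false otherwise. A clause $a$ is served by the last switch $p_r$ of one of its legs. If $r\ge1$, then $p_r$ does not serve $a_r$, so $p_{r-1}$ does. Continuing along the leg, we find that $p_0$ is turned towards $a$. So $a$ contains a true literal. ∎

## 5. Spanning path systems in tripartite tournaments

For the rest of the paper, fix a layered graph $L$ with $N$ points and $k$ switches. We construct a tripartite tournament $T$ from $L$. As in the textbook reduction of satisfiability to Hamiltonicity, each switch will have a path that collects the cells it serves.

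Identify the points with $1,\dots,N$ by listing the rows $V_0,\dots,V_m$ one after another, each in its own order. Order all cells in the same way. By (L2), the following holds for any cells $a<b$:

> $(\ast)$ Every lower neighbour of $a$ is at most every lower neighbour of $b$, and every upper neighbour of $a$ is at most every upper neighbour of $b$.

For each cell $a$, take a directed cycle $C_a$ of length six, and put its vertices alternately into two sets $Q$ and $R$. Label its three arcs from $R$ to $Q$ with upper neighbours of $a$, and its three arcs from $Q$ to $R$ with lower neighbours of $a$. By (L1), we can do this so that every neighbour of $a$ appears as a label. For $v\in V(C_a)$, let $\mathrm{in}(v)$ be the label of the arc of $C_a$ entering $v$, and $\mathrm{out}(v)$ the label of the arc leaving $v$.

For each switch $p$, take two further vertices $x_p$ and $y_p$ with
$$\mathrm{in}(x_p)=0,\qquad \mathrm{out}(x_p)=\mathrm{in}(y_p)=p,\qquad \mathrm{out}(y_p)=N+1 .$$
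Let $X:=\{x_p:p\in W\}$ and $Y:=\{y_p:p\in W\}$. The tournament $T$ has the parts $Q$, $R$ and $X\cup Y$. It contains the cycles $C_a$, and its other arcs are as follows.

- **(a)** The three pairs of opposite vertices of $C_a$ are directed from $R$ to $Q$ if $a$ has exactly one upper neighbour, and from $Q$ to $R$ otherwise.
- **(b)** For cells $a<b$, all arcs between $C_a$ and $C_b$ are directed from $C_b$ to $C_a$.
- **(c)** For $p\in W$ and $v\in Q\cup R$, we take the arc $x_pv$ if $\mathrm{in}(v)=p$, and the arc $vx_p$ otherwise.
- **(d)** For $p\in W$ and $v\in Q\cup R$, we take the arc $vy_p$ if $\mathrm{out}(v)=p$, and the arc $y_pv$ otherwise.

Clearly $T$ can be constructed in polynomial time.

**Lemma 5.1.** *$T$ is a levelled digraph, and $\sum_{v\in V(T)}(\mathrm{out}(v)-\mathrm{in}(v))=k(N+1)$.*

*Proof.* The arcs of the cycles $C_a$ are tight by definition. For any arc $uv$ from $R$ to $Q$, both $\mathrm{out}(u)$ and $\mathrm{in}(v)$ are upper neighbours of the respective cells. For an arc from $Q$ to $R$, both are lower neighbours. So the arcs in (a) are tight by (L1), and the arcs in (b) satisfy $\mathrm{out}(u)\ge\mathrm{in}(v)$ by $(\ast)$.

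The arcs $x_pv$ and $vy_p$ are tight. The arcs $vx_p$ and $y_pv$ satisfy the inequality because all levels on $Q\cup R$ lie in $[N]$.

Finally, each cycle $C_a$ contributes $0$ to the sum, and each pair $x_p,y_p$ contributes $N+1$. ∎

We first turn a solution of $L$ into a system of paths.

**Lemma 5.2.** *If $L$ is solvable, then $V(T)$ can be covered by $k$ disjoint paths from $X$ to $Y$ all of whose arcs are tight.*

*Proof.* Fix a setting which serves every cell. For each cell $a$, choose a switch $\pi(a)$ serving it and an arc $u_av_a$ of $C_a$ with label $\pi(a)$. Deleting this arc from $C_a$ leaves a path $S_a$ from $v_a$ to $u_a$.

Let $p$ be a switch in the image of $\pi$, and let $a_1>\dots>a_r$ be the cells mapped to $p$. They are all served by $p$, so they lie in one row. Hence the vertices $u_{a_i}$ all lie in one of $Q,R$, and the vertices $v_{a_i}$ all lie in the other. By (b), (c) and (d),
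$$x_p\,S_{a_1}S_{a_2}\cdots S_{a_r}\,y_p$$
is a path in $T$, and its arcs are tight. These paths are disjoint and cover $Q\cup R$.

We now treat the switches $p$ outside the image of $\pi$ one at a time. By (L3), some cycle $C_a$ has an arc $uv$ with label $p$. All arcs deleted so far have other labels, so $uv$ lies on one of the current paths. Replace it by the tight arcs $uy_p$ and $x_pv$. This splits that path into two paths from $X$ to $Y$, which also cover $x_p$ and $y_p$. After the last step we have the required paths. ∎

We state the converse in a form that applies to all our constructions. Call a balanced levelled digraph $D$ a *closure* of $T$ if

- **(C1)** $V(T)\subseteq V(D)$, and the vertices of $T$ have the same levels in $D$ as in $T$;
- **(C2)** no vertex outside $V(T)$ has a level in $[N]$;
- **(C3)** every tight arc of $D$ with both ends in $Q\cup R$ is an arc of $T$.

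**Lemma 5.3.** *If some closure of $T$ has a Hamilton cycle, then $L$ is solvable.*

*Proof.* Let $Z$ be a Hamilton cycle of a closure. By Lemma 3.2, all its arcs are tight. Turn a switch $p$ up if the successor of $x_p$ on $Z$ lies in $R$, and down otherwise.

Suppose that the successor $v$ of $x_p$ lies on some cycle $C_b$. Then $\mathrm{in}(v)=p$, so $p$ is a lower neighbour of $b$ if $v\in R$, and an upper neighbour if $v\in Q$. In both cases $p$ serves $b$.

Now suppose for a contradiction that some cell $a$ is not served. We show that the predecessor on $Z$ of every vertex $w$ of $C_a$ again lies on $C_a$. This is impossible, since $Z$ also contains the vertices of $X$.

Let $p:=\mathrm{in}(w)$, which is a neighbour of $a$. Let $a_1<\dots<a_r$ be the neighbours of $p$ in the row of $a$. As $p$ does not serve $a$, it serves none of them. Put
$$I_i:=\{v\in V(C_{a_i}):\mathrm{in}(v)=p\},\qquad O_i:=\{u\in V(C_{a_i}):\mathrm{out}(u)=p\}.$$
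Both sets have one vertex for each arc of $C_{a_i}$ with label $p$, so $|I_i|=|O_i|$.

Let $v\in I_i$, and let $u$ be its predecessor on $Z$. Then $\mathrm{out}(u)=p$. By (C2), either $u\in Q\cup R$, or $p$ is a switch and $u=x_p$. The latter is excluded because $p$ does not serve $a_i$. So $uv$ is an arc of $T$ by (C3). There are two cases.

**Case 1: $p$ is an upper neighbour of $a$.** Then $v\in Q$ and hence $u\in R$. So $p$ is an upper neighbour of the cell whose cycle contains $u$.

**Case 2: $p$ is a lower neighbour of $a$.** Then $v\in R$ and hence $u\in Q$. So $p$ is a lower neighbour of the cell whose cycle contains $u$.

In either case that cell lies in the row of $a$. Thus $u\in O_j$ for some $j$, and $j\ge i$ by (b).

In particular, the predecessors of the vertices in $I_r$ lie in $O_r$. They exhaust $O_r$, as $|I_r|=|O_r|$. By downward induction on $i$, the predecessors of the vertices in $I_i$ are exactly the vertices in $O_i$. Taking the index $i$ with $a_i=a$, we see that the predecessor of $w$ lies on $C_a$, as claimed. ∎

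Let $D_0$ be obtained from $T$ by adding a set $H$ of $k$ new vertices, all arcs from $Y$ to $H$, and all arcs from $H$ to $X$. Set
$$\mathrm{in}(h)=N+1,\qquad \mathrm{out}(h)=0\qquad\text{for } h\in H.$$
The new arcs are tight, and $D_0$ is balanced by Lemma 5.1. So $D_0$ is a closure of $T$.

**Proposition 5.4.** *The following are equivalent:*

1. *$L$ is solvable;*
2. *$V(T)$ can be covered by $k$ disjoint paths from $X$ to $Y$;*
3. *$D_0$ has a Hamilton cycle.*

*Proof.* Lemma 5.2 shows that (1) implies (2). Given paths as in (2), arrange them cyclically and put one vertex of $H$ between each path and the next. This gives (3). Finally, (3) implies (1) by Lemma 5.3. ∎

*Proof of Theorem 1.5.* Combine Lemma 4.3 with Proposition 5.4. ∎

## 6. Hamilton cycles with three colours

We now pass to edge-coloured graphs by choosing suitable hosts.

*Proof of Theorem 1.2.* Define $f$ on $V(D_0)$ by
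$$f=1\text{ on }Q\cup H,\qquad f=2\text{ on }R,\qquad f=3\text{ on }X\cup Y.$$
The ends of each arc have distinct values. Conversely, any two vertices with distinct values are joined by an arc, unless one lies in $R$ and the other in $H$.

Let $G$ be the complete tripartite graph with parts $Q$, $R\cup H$ and $X\cup Y$. No arc of $D_0$ lies within one of these parts, and $G$ has no edge between $R$ and $H$. So $G$ is a host of $(D_0,f)$. By Lemma 2.1 and Proposition 5.4, it has a properly coloured Hamilton cycle if and only if $L$ is solvable. With Lemma 4.3, this proves the theorem for class (1).

For the other two classes we enlarge $D_0$. Let $\ell:=|R\cup H|^{\lceil1/\varepsilon\rceil}$. Add vertices $z_1,\dots,z_\ell$ with $\mathrm{in}(z_i)=\mathrm{out}(z_i)=N+1$, and set $f(z_i)=2$ for odd $i$ and $f(z_i)=3$ for even $i$. Join $z_i$ to every vertex $v$ with $f(v)\ne f(z_i)$. Direct this arc towards $z_i$ if $v\in Y\cup\{z_1,\dots,z_{i-1}\}$, and away from $z_i$ otherwise. Call the resulting oriented graph $D_1$.

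The tail $u$ of every new arc has $\mathrm{out}(u)=N+1$, the largest level in use. So $D_1$ is levelled, and it is a closure of $T$. If $D_1$ has a Hamilton cycle, then $L$ is solvable by Lemma 5.3. Conversely, if $L$ is solvable, then $D_0$ has a Hamilton cycle. This cycle contains an arc $yh$ from $Y$ to $H$, and replacing that arc by the path $yz_1\dots z_\ell h$ gives a Hamilton cycle of $D_1$.

In $D_1$, too, the only non-adjacent pairs with distinct values of $f$ are those between $R$ and $H$. Take the complete graph on $V(D_1)$, and delete either all edges inside $R\cup H$ or all edges between $R$ and $H$. Both graphs are hosts of $(D_1,f)$. Their order $n$ is polynomial in the size of $L$, and $|R\cup H|\le \ell^\varepsilon\le n^\varepsilon$. Lemmas 2.1 and 4.3 now prove the theorem for classes (2) and (3). ∎

The digraph $D_0$ is a tripartite tournament from which the arcs between $R$ and $H$ have been deleted. So Proposition 5.4 also shows that, unless $\mathrm P=\mathrm{NP}$, Theorem 1.1 does not survive the deletion of all arcs between two vertex sets. Our argument needs these missing arcs, since neither direction of a pair between $R$ and $H$ is compatible with the levels.

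## 7. Hamilton cycles with two colours

With two colours, we let the value of $f$ depend on the parity of the row. This requires a few more vertices and some more missing edges.

*Proof of Theorem 1.3.* For $v\in Q\cup R\cup X$, let $f(v)=1$ if the point $\mathrm{out}(v)$ lies in a row $V_j$ with $j$ odd, and let $f(v)=2$ otherwise. Set $f(y_p)=3-f(x_p)$ for $p\in W$, and $f=1$ on $H$.

The ends of every tight arc $uv$ of $T$ have distinct values. Indeed, $p:=\mathrm{out}(u)=\mathrm{in}(v)$ is a point, and either $v=y_p$ or $\mathrm{out}(v)$ lies in a row of points next to that of $p$.

For each switch $p$, exactly one of $x_p$ and $y_p$ has value $1$. Add a vertex $g_p$ with $f(g_p)=2$, together with one *link arc*, as follows.

- If $f(x_p)=1$, set $\mathrm{in}(g_p)=\mathrm{out}(g_p)=0$ and take the link arc $g_px_p$.
- If $f(y_p)=1$, set $\mathrm{in}(g_p)=\mathrm{out}(g_p)=N+1$ and take the link arc $y_pg_p$.

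Let $U:=R\cup X\cup Y\cup\{g_p:p\in W\}$, and consider its disjoint subsets
$$U^-:=\{v\in U: f(v)=2,\ \mathrm{in}(v)=0\},\qquad U^+:=\{v\in U: f(v)=2,\ \mathrm{out}(v)=N+1\}.$$
Let $G$ be the graph on $U\cup Q\cup H$ in which $U$ is a clique, every vertex of $Q$ has neighbourhood $U$, and every vertex of $H$ has neighbourhood $U^-\cup U^+$. It consists of a clique and an independent set with nested neighbourhoods, so it is a threshold graph.

We obtain an oriented graph $D_2$ by directing each edge of $G$ whose ends have distinct values of $f$, using the first of the following rules that applies.

1. An edge underlying an arc of $T$ or a link arc is directed like that arc.
2. An edge at $H$ is directed from $U^+$ to $H$ or from $H$ to $U^-$.
3. An edge inside $R$ joins cycles $C_a$ and $C_b$ whose cells lie in different rows, say with $a<b$. It is directed from $C_b$ to $C_a$.
4. Every remaining edge has an end $v\in U\setminus R$. It is directed towards $v$ if $\mathrm{in}(v)=0$. Otherwise $\mathrm{out}(v)=N+1$, and it is directed away from $v$.

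Then $G$ is a host of $(D_2,f)$.

We check that $D_2$ is a closure of $T$. The arcs from rules 1 and 2 satisfy $\mathrm{out}(u)\ge\mathrm{in}(v)$. So do those from rule 4, since all levels lie between $0$ and $N+1$. For an arc $uv$ from rule 3, the point $\mathrm{out}(u)$ is an upper neighbour of $b$, and $\mathrm{in}(v)$ is a lower neighbour of $a$. Hence $\mathrm{out}(u)>\mathrm{in}(v)$, and this arc is not tight. As $Q$ is independent in $G$, condition (C3) follows. Conditions (C1) and (C2) are clear. Finally, $D_2$ is balanced, because $D_0$ is balanced and $\mathrm{in}(g_p)=\mathrm{out}(g_p)$ for every $p$.

So if $D_2$ has a Hamilton cycle, then $L$ is solvable by Lemma 5.3.

Conversely, suppose that $L$ is solvable, and take the $k$ paths from Lemma 5.2. Their arcs are tight and their underlying edges lie in $G$, so they are paths in $D_2$. Extend them by the link arcs. The resulting $k$ disjoint paths cover $U\cup Q$, and each runs from $U^-$ to $U^+$. Joining them cyclically through the vertices of $H$ gives a Hamilton cycle of $D_2$.

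The theorem now follows from Lemmas 2.1 and 4.3. ∎

*Proof of Corollary 1.4.* We first recall the standard reduction from the directed Hamilton cycle problem. Given a loopless digraph, replace each vertex $v$ by an arc $v^-v^+$ and each arc $uv$ by the arc $u^+v^-$. The resulting oriented graph has a Hamilton cycle if and only if the given digraph has one. Set $f(v^-)=1$ and $f(v^+)=2$.

The smallest host of this pair is bipartite, and the largest is covered by two cliques. By Lemma 2.1, the corollary therefore holds whenever $F$ contains a triangle or three independent vertices.

Suppose that $F$ contains neither. If $F$ has at least four vertices, then any four of them induce $2K_2$, $P_4$ or $C_4$. So threshold graphs have no induced copy of $F$, and Theorem 1.3 applies.

If $F$ has at most three vertices, then $F=K_2+K_1$, since $F$ is not an induced subgraph of $P_3$. In this case $c\ge3$ by assumption. Complete tripartite graphs have no induced $K_2+K_1$, so Theorem 1.2 applies. ∎
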